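\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[Erd\H{o}s-Ginzburg-Ziv theorem and small Davenport constant]
{Erd\H{o}s-Ginzburg-Ziv theorem and small Davenport constant for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. A sequence over $G$ is product-one if the product of its terms, taken in a suitable order, is the identity. Let $\mathsf d(G)$ be the greatest length of a sequence with no non-empty product-one subsequence, and let $\mathsf E(G)$ be the least length which forces a product-one subsequence with exactly $|G|$ terms. We prove that
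$$\mathsf E(G)=\mathsf d(G)+|G|$$
for every finite group $G$, as conjectured by Zhuang and Gao in 2005. More generally, if $N\ge |G|$ is a multiple of the exponent of $G$, then any $N+\mathsf d(G)$ elements of $G$ contain a product-one subsequence of length $N$. We also prove that if a sequence has at least $[G:K]-1$ terms outside each proper subgroup $K$, then its products in all possible orders fill a coset of the commutator subgroup. This contains the D\'enes-Hermann theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $1$. A sequence over $G$ is a finite multiset of elements of $G$, and it is called product-one if some ordering of its terms has product $1$. The small Davenport constant $\mathsf d(G)$ is the greatest length of a sequence over $G$ without non-empty product-one subsequences. For $N\in\mathbb N$, we write $\mathsf s_{\{N\}}(G)$ for the least $l\in\mathbb N\cup\{\infty\}$ such that any $l$ or more terms from $G$ contain a product-one subsequence of length $N$, and we put $\mathsf E(G)=\mathsf s_{\{|G|\}}(G)$. Constant sequences show that $\mathsf s_{\{N\}}(G)=\infty$ unless $N$ is divisible by $\exp(G)$, the least common multiple of the orders of the elements of $G$.

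The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} from 1961 states that $\mathsf E(C_n)=2n-1$. In 1976, Olson \cite{Olson1} obtained the bound $\mathsf E(G)\le 2|G|-1$ for all finite groups. In 1996, Gao \cite{Gao1} showed that $\mathsf E(G)=\mathsf d(G)+|G|$ for abelian $G$. Later he extended this formula to $\mathsf s_{\{N\}}(G)$ for all multiples $N\ge |G|$ of $\exp(G)$, see \cite[Theorem 3.2]{Gao2}. In 2005, Zhuang and Gao \cite{ZG} predicted that commutativity is not needed.

\begin{conjecture}\label{con1}
The equality $\mathsf E(G)=\mathsf d(G)+|G|$ holds for all finite groups $G$.
\end{conjecture}

The conjecture has been confirmed for a number of families. Dihedral groups were treated in \cite{ZG, GLu, Bass}, and Bass \cite{Bass} also settled dicyclic groups and non-abelian groups of order $pq$. Extending \cite{Han}, Han and Zhang \cite[Theorem 1.2]{HZ} proved the conjecture for $C_m\ltimes_\varphi C_{mn}$, and showed that
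$$|G|+\mathsf d(G)\le \mathsf E(G)\le |G|+\frac{|G|}{m}+m-2$$
whenever $G$ has a quotient $C_m\ltimes_\varphi C_m$. Further metacyclic groups were handled in \cite{QL, ABR, ORZZ}, and Heisenberg groups over $\mathbb F_p$ in \cite{QW}. Let $p$ be the least prime dividing $|G|$. Qu, Gao and Li proved the conjecture for groups with a cyclic subgroup of index $p$ (see \cite[Section 1]{Qu}). Very recently Qu \cite{Qu}, by a reduction to the finite simple groups, established the bound $\mathsf E(G)\le |G|+|G|/p+p-2$ for all non-cyclic groups.

Our main result settles Conjecture \ref{con1}, in the same range of lengths as Gao's theorem for abelian groups.

\begin{theorem}\label{theorem1}
Let $G$ be any finite group, and let $N\ge |G|$ be a multiple of $\exp(G)$. Then
$$\mathsf s_{\{N\}}(G)=N+\mathsf d(G).$$
In particular, $\mathsf E(G)=|G|+\mathsf d(G)$.
\end{theorem}

Next we consider the set $\pi(S)$ of all products of a sequence $S$, where every term is used and the order is arbitrary. This set lies in one coset of the commutator subgroup $G'$. D\'enes and Hermann \cite{DH} proved, using the Feit-Thompson theorem, that it is the whole coset when $S$ contains each element of $G$ exactly once. The main tool in our proof of Theorem \ref{theorem1} gives the following criterion, with an elementary proof.

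\begin{theorem}\label{theorem2}
Let $S$ be a sequence over a finite group $G$. If at least $[G:K]-1$ terms of $S$ lie outside $K$ for every proper subgroup $K$ of $G$, then $\pi(S)$ is a coset of $G'$.
\end{theorem}

Since $|G|-|K|\ge [G:K]-1$, the D\'enes-Hermann theorem is a special case.

The proof of Theorem \ref{theorem1} starts from the idea of Gao \cite{Gao1}: translate the sequence by the inverse of a frequent term $g$, and adjust the length by means of short product-one subsequences. In a non-abelian group this only yields a subsequence of length $N$ which becomes product-one after $N$ copies of $g^{-1}$ are inserted. In Section 3 we show that such auxiliary terms can be removed unless the subsequence is concentrated in a proper subgroup. In Section 4 we choose $g$ and the subsequence so that only the trivial subgroup can be an obstruction, and we exclude that case with the help of Grynkiewicz's bounds \cite{Gry} for the large Davenport constant.

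\section{Preliminaries}

We follow the notation of \cite{HZ}. Sequences over $G$ are elements of the free abelian monoid $(\mathcal F(G),\bdot)$. We write $T\mid S$ if $T$ is a subsequence of $S$, and $T^{[k]}$ for the product of $k$ copies of $T$ in $\mathcal F(G)$. The length of $S$ is $|S|$, the multiplicity of $g$ in $S$ is $\mathsf v_g(S)$, and $S_X$ consists of all terms of $S$ which lie in $X\subset G$. For $S=g_1\bdot\ldots\bdot g_l$ we have
$$\pi(S)=\{g_{\tau(1)}\cdots g_{\tau(l)}:\tau\text{ is a permutation of }[1,l]\}.$$
The empty sequence is regarded as product-one. The following facts will be used without comment.
\begin{itemize}
\item If $S$ and $T$ are product-one, then so is $S\bdot T$.
\item The sequence $S\bdot g$ is product-one if and only if $g^{-1}\in\pi(S)$, because an ordering with product $1$ may be rotated cyclically.
\item If $S\bdot (ab)$ is product-one, then so is $S\bdot a\bdot b$. We call this \emph{splitting} the term $ab$.
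\end{itemize}

A non-empty product-one sequence is minimal if it is not a product of two non-empty product-one sequences. The large Davenport constant $\mathsf D(G)$ is the greatest length of such a sequence. We denote by $\mathsf e(G)$ the largest order of an element of $G$, and by $Z(G)$ the center of $G$.

The next two lemmas list all the results that we take from the literature.

\begin{lemma}\label{known}
Let $G$ be a finite group.
\begin{enumerate}
\item We have $\mathsf d(G)\le |G|-1$. If $G$ is non-cyclic, then $\mathsf d(G)\le |G|/2$.
\item For $k\ge 0$, every sequence over $G$ of length at least $k|G|+|G|-1$ has a product-one subsequence of length $k|G|$.
\item If $G$ is cyclic or dihedral, then $\mathsf E(G)=|G|+\mathsf d(G)$.
\item If $G$ is non-cyclic and $p$ is the least prime dividing $|G|$, then $\mathsf D(G)\le 2|G|/p$. If moreover $G$ is not dihedral of order $2q$ with $q$ odd, then $\mathsf D(G)\le 3|G|/4$.
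\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (1) follows from the pigeonhole principle, and the second is due to Olson and White \cite{OW}. For (2), apply the bound $\mathsf E(G)\le 2|G|-1$ of \cite{Olson1} $k$ times. For (3) see \cite{EGZ, Bass}, and for (4) see \cite{Gry}.
\end{proof}

\begin{lemma}\label{addition}
Let $X$ and $B$ be non-empty subsets of a finite group, with $1\in B$.
\begin{enumerate}
\item {\rm(Kemperman \cite{Kem})} If $1\in X$ and the only solution of $xb=1$ with $x\in X$, $b\in B$ is $x=b=1$, then $|XB|\ge |X|+|B|-1$.
\item {\rm(Olson \cite{Olson2})} If $XB\ne X\langle B\rangle$, then $|XB|\ge |X|+\frac12|B|$.
\end{enumerate}
\end{lemma}

The following consequence is standard for abelian groups, and the usual proof works in general.

\begin{lemma}\label{short}
Let $k\ge1$, and let $R$ be a sequence over a finite group $M$ with no product-one subsequence of length in $[1,k]$. Then
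$$\sum_{t\in M}\min\{\mathsf v_t(R),k\}\le |M|-1.$$
\end{lemma}

\begin{proof}
Note that $1$ is not a term of $R$. Put $A_i=\{1\}\cup\{t:\mathsf v_t(R)\ge i\}$ for $i\in[1,k]$. If $a_i\in A_i$, then those $a_i$ which differ from $1$ form a subsequence of $R$. So $a_1\cdots a_k=1$ only if all $a_i=1$. Repeated use of Lemma \ref{addition}.(1) gives $|M|\ge |A_1\cdots A_k|\ge 1+\sum_{i=1}^k(|A_i|-1)$, which is the assertion.
\end{proof}

\section{On the set of products $\pi(S)$}

In this section we study sequences which become product-one when terms from a given subgroup are added, and we prove Theorem \ref{theorem2}.

\begin{definition}
Let $K$ be a subgroup of $G$. A sequence $W$ over $G$ is \emph{$K$-null} if there is a product-one sequence $R$ over $K$ such that $W\bdot R$ is product-one.
\end{definition}

Thus $\{1\}$-null means product-one, and a $K$-null sequence is $L$-null for every subgroup $L\supset K$. Terms equal to $1$ have no effect on these properties.

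\begin{lemma}\label{null}
Let $W$ be a sequence over $G$, let $K$ be a subgroup, and let $g\in G$.
\begin{enumerate}
\item If $W$ is $\langle K,g\rangle$-null, then $W\bdot(g\bdot g^{-1})^{[j]}$ is $K$-null for some $j\ge0$.
\item For $b,c\in K$, the sequence $W\bdot(bgc)$ is $K$-null if and only if $W\bdot b\bdot g\bdot c$ is $K$-null.
\item If $W$ is $Z(G)$-null, then $W$ is product-one.
\item If $\pi(W)\subset G'$, then $W$ is $G$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R=r_1\bdot\ldots\bdot r_l$ be a product-one sequence over $\langle K,g\rangle$ such that $W\bdot R$ is product-one. As $r_1^{-1}\bdot\ldots\bdot r_l^{-1}$ is product-one, so is $W\bdot r_1\bdot r_1^{-1}\bdot\ldots\bdot r_l\bdot r_l^{-1}$. Split each $r_i$ into elements of $K\cup\{g\}$, and split $r_i^{-1}$ into their inverses. The added terms now form pairs $g\bdot g^{-1}$ and pairs $b\bdot b^{-1}$ with $b\in K$.

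(2) In one direction, split the term $bgc$. In the other, split $g$ into $b^{-1}\bdot(bgc)\bdot c^{-1}$, and note that $b\bdot b^{-1}\bdot c\bdot c^{-1}$ is a product-one sequence over $K$.

(3) The terms of $R$ can be moved to the end of any ordering of $W\bdot R$ without changing the product, and there they multiply to $1$.

(4) Take $x\in\pi(W)$, write $x^{-1}$ as a product of commutators $aba^{-1}b^{-1}$, and let $R$ consist of all letters of this word.
\end{proof}

The next lemma is the key to both theorems.

\begin{lemma}\label{key}
Let $K$ be a proper subgroup of $G$. Let $W$ be a sequence over $G$ which is not $K$-null, but is $L$-null for every subgroup $L\supsetneq K$.
\begin{enumerate}
\item We have $|W_{G\setminus K}|\le [G:K]-2$.
\item Suppose that $K=\{1\}$, that $W$ is non-empty, and that $W$ has no product-one subsequence of length in $[1,\gamma]$, where $\gamma\in\mathbb N$. Then
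$$|W|+2\le\max\{\mathsf D(G),\,|G|-\gamma\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=|W_{G\setminus K}|$. We may assume that $\nu\ge1$. Applying Lemma \ref{null}.(2) to all subgroups containing $K$, we see that a term $bgc\notin K$ with $b,c\in K$ can be replaced by $b\bdot g\bdot c$ without changing $\nu$ or the hypothesis. Hence we may assume that
\begin{equation}\label{normal}
\text{terms of $W_{G\setminus K}$ in the same double coset $KtK$ are equal.}
\end{equation}
No replacement is needed when $K=\{1\}$.

Let $g$ be a term of $W_{G\setminus K}$ of largest multiplicity, and let $h\ge1$ be this multiplicity. By Lemma \ref{null}.(1) there is a least $j$ such that
$$U=W\bdot(g\bdot g^{-1})^{[j]}$$
is $K$-null, and $j\ge1$. The rest of the proof has five steps.

\smallskip
{\bf Step 1.} We represent $U$ by digraphs on the set $G/K$ of left cosets.

Digraphs may have repeated arcs. A digraph is \emph{balanced} if indegree and outdegree agree at every vertex, and a \emph{cycle} is a directed cycle without repeated vertices. Recall that the arcs of a balanced digraph can be partitioned into cycles, and that a connected balanced digraph is strongly connected.

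Give the arc $x\to xt$ on the vertex set $G$ the \emph{label} $t$. Labels are preserved by left translations. A sequence is product-one if and only if it is the sequence of labels of a balanced digraph on $G$.

Take any balanced digraph on $G$ with sequence of labels $U\bdot R$, where $R$ is any product-one sequence over $K$. Discard the arcs with label in $K$, and replace every other arc $x\to xt$ by $xK\to xtK$, keeping the label $t$. We call a digraph on $G/K$ obtained in this way \emph{admissible}. It is balanced, it has no loops, and it has $\nu+2j$ arcs. Its arcs with label $g$ or $g^{-1}$ are called \emph{marked}. There are at least $h+2$ of them.

\smallskip
{\it Claim A. Suppose that the arcs of an admissible digraph are partitioned into balanced digraphs $\Gamma_1$ and $\Gamma_2$. Then $z\Gamma_1\cup\Gamma_2$ is admissible for every $z\in G$, and one of $\Gamma_1,\Gamma_2$ contains all marked arcs.}

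\smallskip
Consider the arcs of the original digraph on $G$ which give rise to $\Gamma_1$. Each left coset of $K$ contains equally many heads and tails of these arcs, counted with multiplicity. Match the heads with the tails inside each coset. For every head $x$, matched with the tail $y$, add the two arcs $x\to y$ and $y\to x$. Their labels are mutually inverse elements of $K$, so $R$ is replaced by another product-one sequence $R'$ over $K$. The arcs giving rise to $\Gamma_1$, together with the new arcs $x\to y$, form a balanced digraph on $G$. Hence so do all the remaining arcs. Translating the first of these two digraphs by $z$ proves the first assertion.

The labels of these two digraphs give a factorization $U\bdot R'=U_1\bdot U_2$ into product-one sequences. Suppose that both $\Gamma_1$ and $\Gamma_2$ have marked arcs. Both $g$ and $g^{-1}$ occur as labels, so after interchanging the indices if necessary we have $U_1=U_1'\bdot g$ and $U_2=U_2'\bdot g^{-1}$. Then $g^{-1}\in\pi(U_1')$ and $g\in\pi(U_2')$. Therefore $U_1'\bdot U_2'=W\bdot(g\bdot g^{-1})^{[j-1]}\bdot R'$ is product-one, contrary to the choice of $j$. This proves Claim A.

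\smallskip
{\bf Step 2.} We fix an extremal digraph.

By Claim A, in every partition of an admissible digraph into cycles, one cycle contains all marked arcs. Choose an admissible digraph and a partition into cycles $C_0,C_1,\ldots,C_r$ such that the cycle $C_0$ containing the marked arcs is as short as possible. By Claim A again, we are free to translate $C_1,\ldots,C_r$ independently.

Deleting the marked arcs cuts $C_0$ into $q\ge h+2$ directed paths, some of which may be single vertices. We call them \emph{segments} and number them in any order. Let $X_i\subset G$ be the union of the cosets which are vertices of the $i$th segment, and put
$$Y=\bigcup_{i\ne i'}X_i^{-1}X_{i'}.$$
The sets $X_i$ are pairwise disjoint, and $Y=Y^{-1}$. For $k\in[1,r]$, let $V_k\subset G$ be the union of the vertices of $C_k$, and put $\Delta_k=V_k^{-1}V_k$. The set $\Delta_k$ does not change when $C_k$ is translated, and $\Delta_k=\Delta_k^{-1}$. It contains $K$, and it contains $aK$ for every label $a$ on $C_k$. If $x^{-1}y\in\Delta_k$, then some translate of $C_k$ passes through both $xK$ and $yK$.

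\smallskip
{\it Claim B. If $k_1,\ldots,k_l\in[1,r]$ are distinct, then $\Delta_{k_1}\cdots\Delta_{k_l}\cap Y=\emptyset$.}

\smallskip
Suppose that $x^{-1}y\in\Delta_{k_1}\cdots\Delta_{k_l}$, where $x\in X_i$, $y\in X_{i'}$ and $i\ne i'$. We can translate $C_{k_1},\ldots,C_{k_l}$ so that the first passes through $xK$, the last passes through $yK$, and each meets the next. Their union is connected and balanced, so it contains a directed path from $yK$ to $xK$. This path and the part of $C_0$ from $xK$ to $yK$ form a balanced digraph containing some, but not all, of the marked arcs. This contradicts Claim A.

\smallskip
{\it Claim C. Let $a$ be a label on one of $C_1,\ldots,C_r$, and let $x\in X_i$. If $xaK$ lies on the $i$th segment and comes after $xK$, then it is the next vertex, and the arc of the segment leading to it has label $a$.}

\smallskip
Translate the cycle carrying $a$ so that this arc becomes $xK\to xaK$. Together with the part of $C_0$ from $xaK$ to $xK$, it forms a cycle containing all marked arcs. The other arcs form a balanced digraph and can be partitioned into cycles. By the minimality of $C_0$, the vertex $xaK$ directly follows $xK$. The label of the arc of $C_0$ between them is a term of $W$ lying in $KaK$, so it equals $a$ by \eqref{normal}. This proves Claim C.

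\smallskip
{\bf Step 3.} We use the cycles $C_1,\ldots,C_r$ to enlarge the sets $X_i$.

For $k\in[1,r]$, call $C_k$ \emph{tame} if $\Delta_k\Delta_k\cap Y=\emptyset$, and \emph{wild} otherwise. Let $C_1,\ldots,C_s$ be the wild cycles, where $s\ge0$. Let $\tau$ and $\omega$ be the total numbers of arcs on tame and on wild cycles, respectively. Then
\begin{equation}\label{total}
\sum_{i=1}^q|X_i|+(\tau+\omega)|K|=(\nu+2j)|K|.
\end{equation}

We begin with the tame cycles. Put $Q=K\cup\Delta_{s+1}\cup\cdots\cup\Delta_r$. By Claim B and the definition of tameness, $QQ^{-1}\cap Y=\emptyset$. So the sets $X_iQ\supset X_i$ are pairwise disjoint. We claim that
\begin{equation}\label{tame}
\sum_{i\in I}\big(|X_iQ|-|X_i|\big)\ge\tau|K|\quad\text{for every $I\subset[1,q]$ with $|I|\ge h$.}
\end{equation}
Let $A$ be the set of labels on tame cycles, and let $x_iK$ be the first vertex of the $i$th segment. For fixed $i$, the cosets $x_iaK$ with $a\in A$ lie in $X_iQ$ and differ from $x_iK$, and they are distinct by \eqref{normal}. By Claim C, the coset $x_iaK$ is disjoint from $X_i$ unless the $i$th segment begins with an arc labelled $a$. If $a\in A$ labels $h_a$ arcs of tame cycles, then it labels at most $h-h_a$ arcs of $C_0$. Hence $x_iaK$ is disjoint from $X_i$ for at least $h_a$ indices $i\in I$. Summing over $a\in A$ gives \eqref{tame}.

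Now suppose that $s\ge1$. Let $C_1$ be a longest wild cycle, translated so that $V=V_1$ contains $1$. Then $s|V|\ge\omega|K|$. For each $k\in[1,s]$, choose $p_k,p_k'\in\Delta_k$ with $p_k(p_k')^{-1}\in Y$. The $2s-1$ sets
\begin{equation}\label{translates}
V,\quad Vp_2,\quad Vp_2',\quad\ldots,\quad Vp_s,\quad Vp_s'
\end{equation}
are pairwise disjoint. Indeed, let $k\ge2$. If $Vp_k$ meets $Vp_k'$, then $p_k(p_k')^{-1}\in\Delta_1$. If $Vp_k$ meets $V$, then $p_k(p_k')^{-1}\in\Delta_1\Delta_k$. If $Vp_k$ meets $Vp_l$ or $Vp_l'$ with $l\notin\{1,k\}$, then $p_k(p_k')^{-1}\in\Delta_1\Delta_l\Delta_k$. All three conclusions contradict Claim B, and the roles of $p_k$ and $p_k'$ are symmetric.

Let $B$ be the set of inverses of the elements of the sets \eqref{translates}. Then
$$1\in V^{-1}\subset B,\qquad |B|=(2s-1)|V|,\qquad BV\subset\Delta_s\cdots\Delta_2\Delta_1.$$
Number the segments so that $p_1(p_1')^{-1}\in X_1^{-1}X_2$. Then some left coset of $\langle V\rangle$ meets both $X_1$ and $X_2$. On the other hand, by Claim B, the sets $X_1B\subset X_1BV$ miss $X_2$, and $X_2V^{-1}$ misses $X_1$. So Lemma \ref{addition}.(2) applies to each of the pairs $(X_1,B)$, $(X_1B,V)$ and $(X_2,V^{-1})$. Since $\frac12|B|+\frac12|V|=s|V|\ge\omega|K|$, we obtain
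\begin{align}
|X_1BV|&\ge |X_1|+\omega|K|,\label{wild1}\\
|X_1B|+|X_2V^{-1}|&\ge |X_1|+|X_2|+\omega|K|.\label{wild2}
\end{align}

\smallskip
{\bf Step 4.} We prove (1).

Put $X_1^*=X_1BV$ if $s\ge1$, and $X_1^*=X_1$ if $s=0$. In both cases $|X_1^*|\ge|X_1|+\omega|K|$. By Claim B, the set $X_1^*Q^{-1}$ misses $X_i$ for $i\ge2$. Hence the sets
\begin{equation}\label{disjoint}
X_1^*,\quad X_2Q,\quad X_3Q,\quad\ldots,\quad X_qQ
\end{equation}
are pairwise disjoint. Adding their sizes and using \eqref{total} and \eqref{tame} with $I=[2,q]$, we get $|G|\ge(\nu+2j)|K|$. As $j\ge1$, this proves (1).

\smallskip
{\bf Step 5.} We prove (2). Now $K=\{1\}$ and $\nu=|W|$, and the vertices are the elements of $G$.

If $r=0$, then $U$ is a minimal product-one sequence. Indeed, a proper factorization would give an admissible digraph partitioned into cycles which are all shorter than $C_0$. So in this case $|W|+2\le|U|\le\mathsf D(G)$.

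Suppose that $r\ge1$. Let $C_k$ be a tame cycle, translated so that $1\in V_k$, if a tame cycle exists. Otherwise let $k=1$. Let $c_1,\ldots,c_\ell$ be the labels along $C_k$, starting at the vertex $1$, and put $a=c_\ell$. These labels form a product-one subsequence of $W$, so $\ell>\gamma$. The set $V_k^{-1}$ consists of the $\ell$ distinct elements $(c_1\cdots c_l)^{-1}$ with $0\le l<\ell$, the last of which is $a$.

At most $h-1$ arcs of $C_0$ have label $a$, so at least three segments have no such arc. Keeping the first two segments fixed, we may assume that the third has none. Let its vertices be $y_0,\ldots,y_f$ and its labels $b_1,\ldots,b_f$, in this order. Put $f'=\min\{f,\gamma-1\}$, and consider the following $\gamma$ elements of $X_3V_k^{-1}$:
$$y_ia\quad(0\le i\le f'),\qquad\qquad y_0(c_1\cdots c_l)^{-1}\quad(1\le l\le\gamma-1-f').$$
We show that they are distinct and lie outside $X_3$. Elements of the same kind are clearly distinct. By Claim C, we cannot have $y_ia=y_{i'}$ with $i'>i$. If $y_ia=y_{i'}$ with $i'\le i\le f'$, then $b_{i'+1}\cdots b_ia=1$. Elements of the second kind occur only when $f'=f$. If one of them equals $y_i$ or $y_ia$, then $b_1\cdots b_ic_1\cdots c_l=1$ or $b_1\cdots b_iac_1\cdots c_l=1$. Each of these three relations involves the labels of between $1$ and $\gamma$ distinct unmarked arcs, which contradicts the hypothesis on $W$. Therefore
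\begin{equation}\label{extra}
|X_3V_k^{-1}|\ge|X_3|+\gamma.
\end{equation}

If $C_k$ is tame, then $V_k^{-1}\subset Q$. We add the sizes of the sets \eqref{disjoint}, using \eqref{extra} for $X_3Q$ and \eqref{tame} with $I=[2,q]\setminus\{3\}$. If there is no tame cycle, then $\tau=0$ and $V_k=V$. In this case the sets $X_1B,X_2V^{-1},\ldots,X_qV^{-1}$ are pairwise disjoint by Claim B, and we add their sizes using \eqref{wild2} and \eqref{extra}. In both cases \eqref{total} yields $|G|\ge|W|+2j+\gamma$, and (2) follows.
\end{proof}

{\sl Proof of Theorem \ref{theorem2}}.
Let $x$ belong to the coset of $G'$ containing $\pi(S)$, and put $W=S\bdot x^{-1}$. By Lemma \ref{null}.(4), $W$ is $G$-null. Suppose that $W$ is not product-one, and let $K$ be maximal among the subgroups for which $W$ is not $K$-null. Then $K\ne G$, and Lemma \ref{key}.(1) gives $|S_{G\setminus K}|\le[G:K]-2$, a contradiction. Hence $W$ is product-one, that is, $x\in\pi(S)$.
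\qed

\section{On the Erd\H{o}s-Ginzburg-Ziv theorem}

This section is devoted to Theorem \ref{theorem1}. Throughout, $n=|G|$, $d=\mathsf d(G)$, and $N\ge n$ is a multiple of $\exp(G)$. We first adapt Gao's translation argument \cite{Gao1}, in a form which allows us to keep many copies of the translating element.

\begin{lemma}\label{select}
Let $G$ be non-cyclic, and let $S$ be a sequence over $G$ of length $N+d$. Let $M$ be a subgroup of order $\mu$ and index $m$. Let $g$ be a term of $S_M$ of largest multiplicity, and let $h$ be this multiplicity.
\begin{enumerate}
\item If $|S_M|\ge d+\mu-1$, then $S$ has a $\langle g\rangle$-null subsequence $W$ of length $N$.
\item If $m\ge2$, $\mu\ge4$, $|S_M|\ge n-m+2$ and $h\ge m$, then $S$ has a $\langle g\rangle$-null subsequence $W$ of length $N$ with $\mathsf v_g(W)\ge m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=0$ in (1) and $c=m-1$ in (2). Let $S'$ be obtained from $S$ by replacing each term $t$ by $tg^{-1}$. Then $1$ has multiplicity $h$ in $S'_M$, and no term of $S'_M$ has larger multiplicity.

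Call a sequence $F$ \emph{complete} if it has product-one subsequences of all lengths in $[0,|F|]$. For instance, $1^{[h-c]}$ is complete. Write
$$S'_M=1^{[c]}\bdot F\bdot R$$
with $F$ complete and $e=|F|$ as large as possible. Then $e\ge h-c$. If $P$ is a product-one sequence of length in $[1,e+1]$, then $F\bdot P$ is complete, so $R$ has no such subsequence $P$. By Lemma \ref{short},
\begin{equation}\label{rest}
\sum_{t\in M}\min\{\mathsf v_t(R),e+1\}\le\mu-1,\qquad\text{while}\qquad \mathsf v_t(R)\le h\le e+c\ \text{ for all }t.
\end{equation}

We claim that $e\ge d$. In case (1), \eqref{rest} gives $|R|\le\mu-1$, and so $e=|S_M|-|R|\ge d$. In case (2), we have $e\ge1$, and \eqref{rest} gives $|R|\le\mu-1+(m-2)\lfloor\frac{\mu-1}{e+1}\rfloor$. Since $e+|R|\ge n-2m+3$, it follows that
$$e+(m-2)\Big\lfloor\frac{\mu-1}{e+1}\Big\rfloor\ge n-2m-\mu+4=(m-1)(\mu-2)+2.$$
For $1\le e\le\mu-2$, the left side is at most $(m-1)(\mu-2)$. Hence $e\ge\mu-1$, so the integer part vanishes, and by Lemma \ref{known}.(1)
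$$e\ge n-2m-\mu+4=\frac n2+\frac{(m-2)(\mu-4)}2\ge\frac n2\ge d.$$
This proves the claim.

By repeatedly extracting non-empty product-one subsequences, we can write $S'=1^{[c]}\bdot F\bdot P\bdot P_0$, where $P$ is product-one and $|P_0|\le d$. As $e\ge d$, the complete sequence $F$ has a product-one subsequence $F'$ of length $e-d+|P_0|$. Then $W'=1^{[c]}\bdot F'\bdot P$ is product-one and has length $N$. Let $W$ be the corresponding subsequence of $S$, so that $\mathsf v_g(W)\ge c$. Splitting each term $tg^{-1}$ of $W'$ shows that $W\bdot(g^{-1})^{[N]}$ is product-one. Since $g^N=1$, the sequence $W$ is $\langle g\rangle$-null.
\end{proof}

{\sl Proof of Theorem \ref{theorem1}}.
If $P$ has length $d$ and no non-empty product-one subsequence, then $P\bdot1^{[N-1]}$ has no product-one subsequence of length $N$. Thus $\mathsf s_{\{N\}}(G)\ge N+d$.

If $G$ is cyclic, or dihedral of order $2q$ with $q$ odd, then $\exp(G)=n$. In these cases the upper bound follows by applying Lemma \ref{known}.(3) $N/n$ times. We exclude these groups from now on, so that $1\le d\le n/2$.

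Suppose that some sequence $S$ of length $N+d$ has no product-one subsequence of length $N$. Choose such an $S$ with $u=\mathsf v_1(S)$ as large as possible, and write $S=1^{[u]}\bdot T$. We reach a contradiction in three steps.

\smallskip
{\bf Step 1.} We collect some properties of $S$.

Lemma \ref{select}.(1) with $M=\{1\}$ shows that $u\le d-1$. In particular $|T|>n$. Moreover,
\begin{equation}\label{girth}
\text{$T$ has no product-one subsequence of length in $[1,u+1]$.}
\end{equation}
Indeed, if $P$ is such a subsequence, replace it by $1^{[|P|]}$. By the choice of $S$, the new sequence has a product-one subsequence of length $N$. This is not a subsequence of $S$, so it contains at least $u+1\ge|P|$ copies of $1$. Replacing $|P|$ of them by $P$ gives a product-one subsequence of $S$ of length $N$, which is impossible.

Call a subgroup $M$ \emph{heavy} if $\{1\}\ne M\ne G$ and $|S_M|\ge N-[G:M]+2$. Let $M$ be heavy, of order $\mu$ and index $m$. Since $m,\mu\ge2$, we have
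\begin{equation}\label{sum}
m+\mu\le\frac n2+2.
\end{equation}
Thus $|T_M|\ge n-m+2-u>n/2-m+2\ge\mu$, and $T_M$ has a product-one subsequence of length in $[1,\mu]$. By \eqref{girth},
\begin{equation}\label{few}
u\le\mu-2.
\end{equation}
It follows that $|T_M|\ge n-m-\mu+4>(m-1)(\mu-1)$. Hence
\begin{equation}\label{frequent}
\text{some term of $S_M$ has multiplicity at least $m$.}
\end{equation}

\smallskip
{\bf Step 2.} We find $g\in G$ and a $\langle g\rangle$-null subsequence $W\mid S$ of length $N$ such that
\begin{equation}\label{spread}
|W_{G\setminus K}|\ge[G:K]-1\quad\text{for every subgroup $K\ne\{1\}$ with $g\notin K$.}
\end{equation}

If such a subgroup $K$ is not heavy, then $|S_K|\le N-[G:K]+1$, and the inequality holds for every subsequence of length $N$. So only heavy subgroups matter. If there are none, we apply Lemma \ref{select}.(1) with $M=G$. Otherwise, let $M$ be a heavy subgroup of least order $\mu$, and put $m=[G:M]$.

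\smallskip
{\bf Case 1.} $\mu\ge4$.

By \eqref{frequent}, we may take $g$ and $W$ from Lemma \ref{select}.(2). If $K$ is heavy and $g\notin K$, then $|W_{G\setminus K}|\ge\mathsf v_g(W)\ge m-1\ge[G:K]-1$, as required.

\smallskip
{\bf Case 2.} $\mu\in\{2,3\}$.

By \eqref{sum} we have $|S_M|\ge n/2+\mu\ge d+\mu$, so we may take $g\in M$ and $W$ from Lemma \ref{select}.(1). It suffices to show that every heavy subgroup contains $M$.

Suppose that $L$ is a heavy subgroup, of order $\lambda$ and index $l$, which does not contain $M$. Then $L\cap M=\{1\}$, so $|S_L|+|S_M|-u\le N+d$. This gives $l\ge n/2-m+4-u$. By \eqref{few}, the right side equals $4$ if $\mu=2$ and exceeds $3$ if $\mu=3$. Thus $l\ge4$.

Put $\Lambda=\operatorname{lcm}(\mu,\lambda)$ and write $n=k\Lambda$. As $k\ge l/\mu>1$, we have $k\ge2$. Let $N_1=\lceil k/\mu\rceil\Lambda$. Then $m\le N_1\le n$, and we claim that
\begin{equation}\label{room}
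N_1+(l+\lambda-3+u)\le n.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $\mu=3$, then $N_1\le n/2$, $u\le1$ and $l+\lambda\le n/2+2$.
\item If $\mu=\lambda=2$, then $N_1\le n/2+1$, $u=0$ and $l+\lambda-3=n/2-1$.
\item If $\mu=2<\lambda$, then $N_1\le2n/3$, $u=0$ and $l+\lambda-3\le n/3$, because $(l-3)(\lambda-3)\ge0$.
\end{itemize}
In each of them \eqref{room} holds. Consequently,
$$|T_L|\ge n-l+2-u\ge N_1+\lambda-1\quad\text{and}\quad|S_M|\ge N-m+2\ge(N-N_1)+\mu-1.$$
Here $\lambda$ divides $N_1$. The prime $\mu$ divides both $\exp(G)$ and $N_1$, so it divides $N-N_1$. By Lemma \ref{known}.(2), the disjoint sequences $T_L$ and $S_M$ have product-one subsequences of lengths $N_1$ and $N-N_1$, respectively. Together these form a product-one subsequence of $S$ of length $N$, a contradiction. This establishes \eqref{spread}.

\smallskip
{\bf Step 3.} We apply Lemma \ref{key} to $W$.

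As $W$ is not product-one, we can choose $K$ maximal among the subgroups for which $W$ is not $K$-null. Since $W$ is $\langle g\rangle$-null, we have $g\notin K$, and so $K$ is proper. Lemma \ref{key}.(1) and \eqref{spread} now force $K=\{1\}$. Thus $W$ is $L$-null for every non-trivial subgroup $L$, and Lemma \ref{null}.(3) shows that
$$Z(G)=\{1\}.$$

Let $W^*=W_{G\setminus\{1\}}$, so that $|W^*|\ge n-u>0$. Lemma \ref{key}.(1) gives $|W^*|\le n-2$, whence $u\ge2$. By \eqref{girth}, Lemma \ref{key}.(2) applies to $W^*$ with $\gamma=u+1$. As $|W^*|+2>n-\gamma$, it yields $\mathsf D(G)\ge n-u+2$.

The sequence $T$ has a product-one subsequence of length in $[1,\mathsf e(G)]$. Otherwise all its multiplicities would be less than $\mathsf e(G)$, and Lemma \ref{short} would give $|T|<n$. By \eqref{girth} we get $\mathsf e(G)\ge u+2\ge4$, and therefore
\begin{equation}\label{large}
\mathsf D(G)\ge n-\mathsf e(G)+4.
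\end{equation}
Since $\mathsf D(G)\le3n/4$ by Lemma \ref{known}.(4), we conclude that $\mathsf e(G)>n/4$. So $G$ has a cyclic subgroup $H=\langle z\rangle$ of order $\mathsf e(G)\ge4$ and of index $2$ or $3$.

Suppose that the index is $2$, and take $y\in G\setminus H$. The elements $y^2$ and $z(yzy^{-1})$ lie in $H$ and commute with $y$. They are therefore central, and hence trivial. Thus $G$ is dihedral, and $|H|$ is odd because $Z(G)=\{1\}$. These groups were excluded.

Suppose that the index is $3$. If $H_1\ne H$ were a conjugate of $H$, then $H$ and $H_1$ would generate $G$, so $H\cap H_1$ would be central and hence trivial. This would give $|H|^2\le n=3|H|$, contrary to $|H|\ge4$. So $H$ is normal. Its order is odd, since otherwise its unique involution would be central. Hence $n$ is odd, and Lemma \ref{known}.(4) gives $\mathsf D(G)\le2n/3=n-\mathsf e(G)$. This contradicts \eqref{large}, and the theorem is proved.
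\qed

\section{Concluding remarks}

By Theorem \ref{theorem1}, every formula or bound for $\mathsf d(G)$ is also one for $\mathsf E(G)-|G|$. For example, Qu, Li and Teeuwsen \cite{QLT} proved that $\mathsf d(G)\le|G|/p+p-2$ if $G$ is non-cyclic and $p$ is the least prime dividing $|G|$. This gives another proof of the bound $\mathsf E(G)\le|G|+|G|/p+p-2$ from \cite{Qu}.

The number $[G:K]-1$ in Theorem \ref{theorem2} cannot be replaced by $[G:K]-2$. Let $G$ be dihedral of order $2q$ with $q$ an odd prime, let $a,b$ be distinct reflections, and let $S=a^{[q-2]}\bdot b^{[k]}$ with $k\ge q+1$. The hypothesis of the theorem fails only for $K=\langle b\rangle$, and only by one term. The product of an ordering of $S$ depends only on the number of odd positions occupied by $a$. Hence $|\pi(S)|\le q-1<|G'|$.

Finally, let $\ell(G)$ be the least $t$ such that $\mathsf s_{\{k\exp(G)\}}(G)=k\exp(G)+\mathsf d(G)$ for all $k\ge t$. Qu, Wang and Li \cite[Section 4]{QWL} asked whether $\ell(G)$ is always finite, and asked for general upper bounds. Theorem \ref{theorem1} says that
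$$\ell(G)\le\frac{|G|}{\exp(G)}$$
for every finite group. The condition $N\ge|G|$ cannot simply be dropped, as $\mathsf s_{\{2\}}(C_2\times C_2)=5$ while $\mathsf d(C_2\times C_2)=2$. We do not determine the exact value of $\ell(G)$ here.

\end{document}
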